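# A Short Proof That Equilibrium Learning Networks Are Critical

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the innovation game of Dasaratha (2023), firms choose how open to be, and their choices generate a random network through which ideas spread. The main theorem of that paper says that large markets have a symmetric equilibrium with positive investment, and that all equilibria with positive investment approach the threshold at which a giant component appears. We give a short, self-contained proof of the whole theorem. It treats symmetric and asymmetric equilibria together, and it uses no branching processes and no theorem on giant components. The key step is an accounting identity, which shows that at or above the threshold a firm that knows a given set of ideas has almost always copied the whole set from one other firm.

## 1 Introduction

A firm that talks to its rivals gains their ideas and risks losing its own. Dasaratha (2023) studies this tradeoff in a game where ideas travel along chains of random links, and a firm profits from combinations of ideas that it alone knows. The main theorem is that equilibrium selects the phase transition of the resulting network. The paper's conclusions about welfare and policy rest on this theorem.

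The original proof works out what the network looks like on each side of the threshold. Below it, payoffs are expanded over the ways of dividing a technology among a firm's neighbors, and the errors are controlled by multi-type branching processes. Above it, payoffs are computed from the size and uniqueness of the giant component. Both arguments are made for symmetric profiles and then again for asymmetric ones. Existence requires a further analysis near the threshold.

Our proof needs much less information about the network. The return to openness is measured by the number of incoming links that a firm cannot do without. Below the threshold there is almost always at least one such link. At or above the threshold there is almost always at most one. These two statements, inserted in the first-order condition, give criticality. At the threshold, the same estimates give the second-order condition and hence existence.

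The main new step is the proof of the second statement. The firms that know a set of ideas serve as sources from which other firms copy it. At or above the threshold, the expected number of copiers already accounts for nearly all of the firms that know the set. This leaves almost no room for firms that pieced the set together from several links.

At a technical level, the argument uses a single upper bound on how far ideas spread, which we prove from Hoeffding's inequality. All estimates hold for each technology separately. Unequal or vanishing investment levels therefore need no special treatment.

### 1.1 Related Literature

The model and the theorem are due to Dasaratha (2023), whose proof is the only earlier one we know. That proof draws on Karp (1990) and Bloznelis, Götze, and Jaworski (2012) for giant components, on Athreya and Ney (1972) for branching processes, and on Rosenthal (1970) for moment bounds. We keep its plan of excluding each side of the threshold by a first-order condition, and its way of choosing investment once openness is fixed. Our count of pivotal links is a variant of its statistic $\tau(t)$, the number of links needed to learn a technology. We use none of its lemmas.

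Our tools are classical. The expression of a derivative through pivotal links is due to Margulis (1974) and Russo (1981). The threshold construction in Lemma 4 comes from the theory of epidemics (Sellke, 1983; Scalia-Tomba, 1985). Deleting one node to obtain a consistency equation is the idea of the cavity method (see Mézard and Montanari, 2009). For a different game in which equilibrium can select a phase transition, see Elliott, Golub, and Leduc (2022).

## 2 Model

We restate the model in terms of paths and then derive an exact formula for payoffs.

### 2.1 Basic Setup

Fix an integer $k\ge2$ and a number $\delta\in(0,1]$, and put $r=k-1$. Each of $n$ firms chooses an **investment** $p_i\in[0,1)$ and an **openness** $q_i\in[0,1]$. Firm $i$ pays $c(p_i)$, and idea $i$ is discovered with probability $p_i$. The cost $c$ is convex, strictly increasing and continuously differentiable, with $c(0)=0$ and $c(p)\to\infty$ as $p\to1$.

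For each ordered pair of distinct firms, the **link** $j\to i$ is present with probability $q_iq_j$. Each potential link also has a type: it is **strong** with probability $\delta$ and **weak** otherwise. Discoveries, links and types are all independent. A weak link passes on the sender's own idea, and a strong link passes on everything the sender knows. The strong links form the indirect-learning network of Dasaratha (2023).

Formally, a **strong path** is a directed path of strong links, possibly of length zero. Firm $i$ **knows** idea $s$ if $i=s$, or if $s$ links to a firm that has a strong path to $i$. This definition ignores discovery, which enters through payoffs.

A **technology** is a set of $k$ discovered ideas. Firm $i$ earns $1$ for each technology that contains idea $i$ and is known in full by $i$ and by no other firm.

### 2.2 Payoffs

Throughout, $S$ denotes a set of $r$ ideas, and $p_S=\prod_{s\in S}p_s$. Let $G$ be the network, and let $G_{-i}$ be the network with firm $i$ deleted. Write $A_S$ for the set of firms that know every idea of $S$ in $G$, and $A_S^i$ for the corresponding set in $G_{-i}$. Then $A_S^i\subset A_S$, and $A_S^i$ is empty if $i\in S$.

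Fix $i\notin S$, and let $D$ be the set of firms with a strong path to $A_S^i$ in $G_{-i}$. Firm $i$ is the only firm that knows $S\cup\{i\}$ exactly when

1. firm $i$ knows $S$, and
2. firm $i$ has no strong outgoing link and no link to $D$.

To see this, suppose that $i$ knows $S$. A strong outgoing link gives away all of $S\cup\{i\}$. If there is no such link, then $i$ passes on only its own idea, so the other firms that know $S$ are those in $A_S^i$. One of them knows idea $i$ precisely when $i$ links to $D$.

Let firm $i$ choose openness $x$. Condition on $G_{-i}$ and on the types of the potential links into $i$. The first event then depends only on links into $i$, and the second only on links out of $i$, so they are independent. Call their conditional probabilities $f(x)$ and $g(x)$. In particular,

$$g(x)=\prod_{j\in D}(1-xq_j)\prod_{j\notin D\cup\{i\}}(1-\delta xq_j).$$

For a random quantity $X$ that depends on $S$, write $\langle X\rangle=\sum_{S\not\ni i}p_S\,\mathbb E[X]$. The expected payoff of firm $i$ is

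$$p_iV_i(x)-c(p_i),\qquad\text{where } V_i(x)=\langle fg\rangle. \tag{1}$$

The polynomial $V_i$ does not depend on $p_i$. These definitions make sense for every $x\ge0$ such that $xq_j\le1$ for all $j\neq i$.

We say that firm $i$ **copies** $S$ if it has a strong link from $A_S^i$. It **assembles** $S$ if it knows $S$ without copying it. These terms also apply when $i\in S$, in which case copying is impossible. For $i\notin S$, let $a(x)\le f(x)$ be the conditional probability that $i$ assembles $S$.

### 2.3 Example

Let $n=4$, $k=3$ and $S=\{1,2\}$, and suppose every idea is discovered. Suppose the only links are weak links $1\to3$ and $2\to3$ and a strong link $3\to4$. Firm 3 assembles $S$ and needs both of its incoming links. Firm 4 copies $S$ and needs one link. Firm 4 profits from $\{1,2,4\}$, but it would lose this profit if it had even a weak link to firm 3.

## 3 Equilibrium

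### 3.1 Solution Concept

**Definition 1.** An **investment equilibrium** is a Nash equilibrium in pure strategies in which every $p_i$ is positive.

Let $\lambda$ be the spectral radius of the matrix $(\delta q_iq_j)_{ij}$. The matrix has rank at most one, so $\lambda=\delta\sum_iq_i^2$. (Deleting the diagonal would change $\lambda$ by at most $\max_iq_i^2$, which is $O(1/n)$ in equilibrium by Lemma 3.)

**Definition 2.** A sequence of profiles with $n\to\infty$ is **critical** if $\lambda\to1$.

### 3.2 Main Result

**Theorem 1** (Dasaratha, 2023). *The game has a symmetric investment equilibrium whenever $n$ is large enough. Moreover, $\lambda\to1$ along every sequence of investment equilibria, symmetric or not.*

The proof is in Appendix A. To describe it, we weight firms by openness:

$$Q=\sum_jq_j,\qquad \pi_i=\frac{q_i}{Q},\qquad \pi(B)=\sum_{j\in B}\pi_j,\qquad d_i=\delta q_iQ.$$

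A strong link $j\to i$ has probability $d_i\pi_j$, and $\lambda=\sum_i\pi_id_i$. We also set

$$\theta_S=\pi(A_S),\qquad \theta_S^i=\pi(A_S^i),\qquad \Phi(t)=\sum_i\pi_i\left(1-e^{-d_it}\right).$$

Call a sequence of profiles **regular** if all the numbers $q_j\sqrt n$ lie between two positive constants. Sequences of investment equilibria will turn out to be regular.

*Proof Intuition.* The elasticity of $f$ in $x$ is the expected number of incoming links that are pivotal for knowing $S$, given that $i$ knows $S$. The elasticity of $g$ is negative and, up to a vanishing error, at least $d_i$ in size. At an optimum the two balance on average.

If $\lambda\le1$, few firms know any part of $S$. Firm $i$ then rarely has a redundant link, and it rarely loses a technology through a weak link. The marginal benefit is at least about $1$ and the marginal cost is about $d_i$, so $d_i\ge1-o(1)$.

If $\lambda\ge1$, we need the opposite bound. A firm that copies $S$ has at most one pivotal link, so it is enough to show that assembly is rare.

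**Lemma 1.** *Along a regular sequence with $\liminf\lambda\ge1$, uniformly in $S$,*

$$\text{(i)}\quad\sum_i\pi_i\,\mathbb E[\theta_S-\theta_S^i]=o(\mathbb E\theta_S),\qquad\qquad\text{(ii)}\quad\sum_i\pi_i\,\mathbb P[i\text{ assembles }S]=o(\mathbb E\theta_S).$$

Part (i) says that deleting a typical firm changes little. So if the firms that know $S$ have weight $\theta_S$, those that copy it should have weight about $\Phi(\theta_S)$, leaving $\theta_S-\Phi(\theta_S)$ for those that assemble it. When $\theta_S$ is small, this remainder is at most $o(\theta_S)$ because $\Phi'(0)=\lambda$. When $\theta_S$ is not small, the same bound holds because an idea stops spreading once $t$ exceeds $\Phi(t)$. ∎

The proof also gives the original paper's extension to other interaction rates, as we check in Appendix B.

**Theorem 1′** (Dasaratha, 2023). *Replace the link probability $q_iq_j$ by $\iota(q_i,q_j)\in[0,1]$. Suppose $\iota$ is continuous and symmetric, vanishes when either argument is zero, and is strictly increasing in each argument when the other is positive. Then symmetric investment equilibria exist for all large $n$, and $\delta n\,\iota(q,q)\to1$ along every sequence of them.*

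## 4 Conclusion

Criticality can be proved without describing the component structure of the learning network. It is enough to count pivotal links and to bound the spread of ideas from above. Because the accounting behind Lemma 1 is the same at the threshold and above it, one lemma both excludes dense equilibria and verifies that the critical candidate is an equilibrium.

## Appendix A: Proof of Theorem 1

We take $n$ large throughout. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. Constants and $o(\cdot)$ terms are uniform in $i$, $S$ and $\mathbf p$. An event holds **with overwhelming probability** if it fails with probability $O(n^{-K})$ for every fixed $K$.

We use one outside result, the inequality of Hoeffding (1963). If $X_i\in[0,b_i]$ are independent and $s>0$, then $\sum_iX_i$ exceeds its mean by $s$ or more with probability at most $\exp(-2s^2/\sum_ib_i^2)$. The same bound holds for the lower tail.

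### A.1 Preliminary Lemmas

We begin with bounds on marginal revenue that hold at every profile. Fix $i\notin S$ and $x>0$, and condition as in Section 2.2. Let $H$ be the set of firms that, in $G_{-i}$, have a strong path to a firm knowing at least one idea of $S$. Then $D\subset H$, and only links from $H$ can help $i$ to learn $S$. Put

$$y=x\sum_{j\ne i}q_j,\qquad u=x\sum_{j\in H}q_j,\qquad z=x\max_{j\ne i}q_j,\qquad h=\frac{\delta y+u}{1-z}.$$

Statements involving $h$ assume $z<1$.

**Lemma 2.** *We have $f'\ge0$ and*

$$(1-u)f\le xf'\le f+(r-1)a,\qquad x^2f''\le r^2a,$$

$$\delta y\,g\le-xg'\le hg,\qquad x^2g''\le h^2g.$$

*Proof.* Let $J$ be the set of firms in $H$ that link to $i$. Let $F(J)$ be the indicator that $i$ knows $S$, which is increasing in $J$. Call $j\in J$ *pivotal* if $F(J)>F(J\setminus j)$, and let $N$ count the pivotal firms. Since $f=\mathbb E F(J)$ is affine in each link probability $xq_j$, the chain rule gives

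$$xf'=\mathbb E\sum_{j\in J}\big[F(J)-F(J\setminus j)\big]=\mathbb EN,$$

$$x^2f''=\mathbb E\sum_{j,l\in J,\ j\ne l}\big[F(J)-F(J\setminus j)-F(J\setminus l)+F(J\setminus\{j,l\})\big]\le\mathbb E[N(N-1)].$$

The inequality holds because a summand equals $1$ if $j$ and $l$ are both pivotal, and is at most $0$ otherwise.

Call a minimal set $W\subset H$ with $F(W)=1$ a *cover*. Each idea needs only one link, so $1\le|W|\le r$. A pivotal firm lies in every cover contained in $J$. Hence $N=0$ if $i$ does not know $S$, $N\le1$ if $i$ copies $S$, and $N\le r$ if $i$ assembles $S$. This proves the upper bounds on $f'$ and $f''$. If $J$ is itself a cover then $N\ge1$. So for $u\le1$, summing over covers gives

$$\mathbb EN\ge\sum_W\mathbb P[J=W]\ge(1-u)\sum_W\mathbb P[W\subset J]\ge(1-u)f.$$

For $u>1$ the lower bound is trivial.

Finally, $g=\prod_{j\neq i}(1-b_j)$, where each $b_j\le z$ is proportional to $x$ and $\delta y\le\sum_jb_j\le\delta y+u$. The bounds on $g'$ and $g''$ follow from the product rule, since each factor lies in $[1-z,1]$. ∎

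Applying Lemma 2 to (1) gives the two inequalities on which the proof rests:

$$\big\langle(1-u-h)fg\big\rangle\ \le\ xV_i'(x)\ \le\ (1-\delta y)V_i(x)+(r-1)\langle ag\rangle. \tag{2}$$

If $y\le1/4$, then $u,z\le1/4$ and $h\le2/3$, so the left side is at least $V_i(x)/12$. The right side is always at most $(r-\delta y)V_i(x)$. Thus, whenever $V_i(x)>0$,

$$V_i'(x)>0\ \text{ if }y\le\tfrac14,\qquad\qquad V_i'(x)<0\ \text{ if }y>r/\delta. \tag{3}$$

Call a profile **stationary** if, for every $i$, we have $V_i(q_i)>0$ and $V_i'(q_i)\ge0$, with $V_i'(q_i)=0$ unless $q_i=1$. Write $y_i=q_i(Q-q_i)$ for the value of $y$ at $x=q_i$.

**Lemma 3.** *Every investment equilibrium is stationary. Every sequence of stationary profiles is regular, and satisfies $V_i'(q_i)=0$ for all $i$ when $n$ is large.*

*Proof.* A firm can secure payoff $0$ by not investing. At an investment equilibrium, therefore, $p_iV_i(q_i)\ge c(p_i)>0$. Since $V_i(0)=0$ and $q_i$ maximizes $V_i$ on $[0,1]$, the profile is stationary.

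At a stationary profile, (3) shows that $y_i\le r/\delta$, and that either $y_i>1/4$ or $q_i=1$. As $q_iQ=y_i+q_i^2$, in both cases

$$\tfrac14\le q_iQ\le r/\delta+1.$$

Summing over $i$ gives $Q\asymp\sqrt n$, and so $q_i\asymp n^{-1/2}$. In particular, $q_i<1$ for large $n$. ∎

From now on all sequences are regular, so $\pi_i\asymp1/n$ and $d_i\asymp1$. Because $s-1+e^{-s}\asymp s^2$ on bounded intervals,

$$\lambda t-\Phi(t)\asymp t^2\qquad\text{for }0\le t\le1. \tag{4}$$

A firm learns $S$ if it has a link from each member of $S$ other than itself. Hence $\mathbb E\theta_S\gtrsim n^{-r}$, and for $x\asymp n^{-1/2}$,

$$f\gtrsim n^{-r},\qquad g\asymp1,\qquad y\asymp1,\qquad z\asymp1/n. \tag{5}$$

These polynomial lower bounds let us neglect the failure of any event that holds with overwhelming probability.

We next bound the spread of ideas. For a set $B$ of firms, let $B^+$ be the set of firms with a strong path from $B$, and let $B^-$ be the set of firms with a strong path to $B$. Let $B_S$ consist of $S$ and the firms that receive a link from $S$. Every firm that knows an idea of $S$ lies in $B_S^+$, so

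$$A_S\subset B_S^+,\qquad H\subset(B_S^+)^-. \tag{6}$$

**Lemma 4.** *Along a regular sequence, there is a constant $C$ such that the following holds with overwhelming probability. Every $S$ has $|B_S|\le C\log n$, and every nonempty set $B$ satisfies*

$$t-\Phi(t)\le C\,(|B|/n)^{1/4}\qquad\text{for all }0\le t\le\max\{\pi(B^+),\pi(B^-)\}.$$

*Proof.* Firm $j$ has $m$ or more outgoing links with probability at most $(q_jQ)^m/m!$. Since $q_jQ$ is bounded, the first claim follows by taking $m=\lceil\log n\rceil$ and a union bound over $j$.

Reversing all links preserves the law of the network, so for the second claim it suffices to treat $B^+$. Fix $B$ of size $b$, and put $\varepsilon=C(b/n)^{1/4}$. Let $t_0$ be the least $t>0$ with $t-\Phi(t)=\varepsilon$. The claim can fail for $B$ only if $\pi(B^+)\ge t_0$.

We generate $B^+$ from independent uniform variables $U_1,\dots,U_n$ on $[0,1]$. Initially the firms of $B$ are *reached*. Process reached firms one at a time, and let $X$ be the set processed so far. A firm $i\notin B$ becomes reached as soon as

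$$U_i\le1-\prod_{j\in X}(1-d_i\pi_j).$$

Given the past, processing $j$ reaches each unreached $i$ independently with probability $d_i\pi_j$. The final reached set therefore has the law of $B^+$.

Suppose $\pi(B^+)\ge t_0$, and stop when $\pi(X)$ first becomes at least $t_0$. Then $\pi(X)\le t_0+O(1/n)$, and the product above equals $e^{-d_i\pi(X)}+O(1/n)$. Every member of $X$ has been reached, so for a constant $C'$ that does not depend on $B$ or $C$,

$$t_0\le\pi(B)+\sum_i\pi_i\,\mathbf 1\big\{U_i\le1-e^{-d_it_0}+C'/n\big\}.$$

The sum has mean at most $\Phi(t_0)+C'/n=t_0-\varepsilon+C'/n$. If $C$ is large, then $\pi(B)+C'/n\le\varepsilon/2$, so the sum exceeds its mean by at least $\varepsilon/2$. Since $\sum_i\pi_i^2\asymp1/n$, Hoeffding's inequality bounds the probability of this by $e^{-3\sqrt{bn}}$, again for large $C$.

There are at most $(en/b)^b\le e^{2\sqrt{bn}}$ sets of size $b$. The total probability of failure is thus at most $ne^{-\sqrt n}$. ∎

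We can now prove the key lemma. We drop the subscript $S$ from $A_S$, $A_S^i$, $\theta_S$ and $\theta_S^i$.

*Proof of Lemma 1.* (i) Let $\sigma_i$ be the indicator that $i$ has no outgoing link, divided by the probability of that event. The $\sigma_i$ are independent and uniformly bounded, with mean $1$. Each $\sigma_i$ is independent of $\theta^i$, and $A^i=A\setminus\{i\}$ whenever $\sigma_i\ne0$. Therefore

$$\sum_i\pi_i\,\mathbb E\theta^i=\mathbb E\sum_i\pi_i\sigma_i\,\pi(A\setminus\{i\})=\mathbb E\sum_{j\in A}\pi_j\sum_{i\ne j}\pi_i\sigma_i.$$

By Hoeffding's inequality, with overwhelming probability the inner sum is at least $1-n^{-1/3}$ for every $j$. Since $\mathbb E\theta\gtrsim n^{-r}$, the right side is at least $(1-o(1))\mathbb E\theta$. As $\theta^i\le\theta$, this proves (i).

(ii) For every $i$,

$$\mathbb P[i\text{ copies }S\mid G_{-i}]=1-\prod_{j\in A^i}(1-d_i\pi_j)\ \ge\ 1-e^{-d_i\theta^i}. \tag{7}$$

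The last expression is at least $1-e^{-d_i\theta}-d_i(\theta-\theta^i)$. We also have the identity $\sum_i\pi_i\,\mathbb P[i\text{ knows }S]=\mathbb E\theta$. Subtracting the firms that copy,

$$\sum_i\pi_i\,\mathbb P[i\text{ assembles }S]\le\mathbb E[\theta-\Phi(\theta)]+\sum_i\pi_id_i\,\mathbb E[\theta-\theta^i].$$

The second term is $o(\mathbb E\theta)$ by (i).

For the first term, Lemma 4 and (6) give $\theta-\Phi(\theta)\le n^{-1/5}$ with overwhelming probability. If $\theta\ge n^{-1/10}$, this bound is at most $n^{-1/10}\theta$. If $\theta<n^{-1/10}$, then (4) gives $\theta-\Phi(\theta)\le\big(1-\lambda+O(n^{-1/10})\big)\theta$. Since $\liminf\lambda\ge1$, and $\theta-\Phi(\theta)\le1$ on the exceptional event, we obtain $\mathbb E[\theta-\Phi(\theta)]\le o(\mathbb E\theta)$. ∎

### A.2 Arbitrary Investment Equilibria

We show that **every sequence of stationary profiles is critical**. By Lemma 3, this proves the second part of the theorem. Along such a sequence $d_i=\delta y_i+O(1/n)$, so

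$$\lambda=\sum_i\pi_i\,\delta y_i+o(1).$$

It suffices to treat the subsequences on which $\lambda\le1$ and on which $\lambda\ge1$.

**Subcritical Case:** Assume only that $\limsup\lambda\le1$. By Lemma 4 and (4), with overwhelming probability every nonempty $B$ satisfies

$$\pi(B^\pm)^2\lesssim\max\{\lambda-1,0\}+\pi(B)^{1/4}.$$

Apply this first to $B_S$ and then to $B_S^+$. By (6), there are numbers $\eta_n\to0$ such that $\pi(H)\le\eta_n$ with overwhelming probability.

For $x\asymp n^{-1/2}$ we have $u\asymp\pi(H)$ and $0\le h-\delta y\lesssim u+1/n$. Also $n^{-r}\lesssim fg\le1$ by (5). Hence, uniformly over such $x$,

$$\langle ufg\rangle=o(V_i(x)),\qquad\langle(h-\delta y)fg\rangle=o(V_i(x)). \tag{8}$$

At $x=q_i$ we have $V_i'(x)=0$, so the left inequality in (2) gives $\delta y_i\ge1-o(1)$ for all $i$. Averaging over $i$ shows that $\lambda\to1$.

**Supercritical Case:** Assume $\liminf\lambda\ge1$. Summing over all sets $S$ of size $r$, put

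$$M=\sum_Sp_S\,\mathbb E\theta_S,\qquad M_i=\sum_Sp_S\,\mathbb E\theta_S^i,\qquad L_i=\sum_Sp_S\,\mathbb P[i\text{ assembles }S].$$

Then $M_i\le M$, and $M>0$ because revenues are positive.

The right inequality in (2) gives $(\delta y_i-1)V_i(q_i)\le(r-1)L_i$. By (5) and (7), and because $\theta_S^i=0$ for $i\in S$, we have $V_i(q_i)\gtrsim M_i$. Since $y_i$ is bounded, it follows that

$$\max\{\delta y_i-1,0\}\cdot M\lesssim L_i+(M-M_i).$$

By Lemma 1, the $\pi$-weighted average of the right side is $o(M)$. Hence $\lambda\le1+o(1)$, and so $\lambda\to1$.

### A.3 Symmetric Investment Equilibria

We find a symmetric stationary profile, show that its openness is a global best response, and then choose investment.

**Candidate:** If all other firms play $(p,q)$, then $V_i(x)=p^rR(x,q)$ for a polynomial $R$ that does not depend on $p$. It is positive when $0<xq<1$. By (3), the continuous function $q\mapsto\partial_xR(q,q)$ is positive at $(n-1)q^2=1/4$ and negative at $(n-1)q^2=k/\delta$. For each large $n$, fix a zero $q<1$ between these points.

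The symmetric profile $(p,q)$ is stationary for every $p>0$. By Section A.2, $\lambda\to1$. Both Lemma 1 and (8) therefore apply.

At this profile, let $\kappa$ and $\alpha$ be the probabilities that a firm outside $S$ knows $S$ and assembles $S$, respectively. Let $\kappa_0$ be the probability that a firm in $S$ knows $S$. Such a firm necessarily assembles $S$, and $\kappa_0\ge q^{2(r-1)}\gtrsim n^{1-r}$. Lemma 1(ii) reads

$$(n-r)\alpha+r\kappa_0=o\big((n-r)\kappa+r\kappa_0\big).$$

It follows that $\alpha=o(\kappa)$ and $\kappa_0=o(n\kappa)$. In particular,

$$\langle a(q)\rangle=o(\langle f(q)\rangle),\qquad R(q,q)\asymp n^r\kappa\to\infty. \tag{9}$$

**Optimal Openness:** Fix $p>0$ and write $V=V_i$. Let $x\in(0,1/q)$ be any zero of $V'$. We show that $V''(x)<0$. By (3), $x\asymp q$.

We first transfer (9) from $q$ to $x$. Each cover $W$ has $\mathbb P[J=W]\asymp\mathbb P[W\subset J]=(xq)^{|W|}$, so

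$$f(x)\asymp\sum_W(xq)^{|W|}.$$

The same estimate holds for $a(x)$ with the sum restricted to covers that are not a single strong link. Indeed, $i$ assembles $S$ if $J$ equals such a cover, and only if $J$ contains one. Since $|W|\le r$, we get $f(x)\asymp f(q)$ and $a(x)\asymp a(q)$. Thus $\langle a(x)\rangle=o(V(x))$.

Lemma 2 now gives

$$x^2V''(x)\le r^2\langle a\rangle-2\delta y\,\langle xf'g\rangle+\langle h^2fg\rangle.$$

The first term is $o(V(x))$. Since $V'(x)=0$, we have $\langle xf'g\rangle=\langle-xg'f\rangle\ge\delta y\,V(x)$. By (8) and the boundedness of $h$, the last term is $(\delta^2y^2+o(1))V(x)$. As $y>1/4$,

$$x^2V''(x)\le\big(o(1)-\delta^2y^2\big)V(x)<0$$

for large $n$, uniformly in $x$.

So every zero of $V'$ in $(0,1/q)$ is a strict local maximum. Two such zeros would have a local minimum between them, so $q$ is the only one. Therefore $q$ maximizes $R(\cdot,q)$ on $[0,1/q]$, and in particular on $[0,1]$.

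**Optimal Investment:** By (9), the continuous function $p\mapsto p^rR(q,q)-c'(p)$ is positive at $p=1/2$ for large $n$. It is negative near $1$, because $c'(p)\ge c(p)/p\to\infty$. Let $p\in(1/2,1)$ be a zero.

When all other firms play $(p,q)$, a deviation to $(p',x)$ earns

$$p'p^rR(x,q)-c(p')\ \le\ p'c'(p)-c(p')\ \le\ p\,c'(p)-c(p),$$

where the last step uses convexity. The right side is the payoff from $(p,q)$. Hence $(p,q)$ is a symmetric investment equilibrium, which completes the proof of Theorem 1. ∎

## Appendix B: Remaining Proof

*Proof of Theorem 1′.* Suppose the other firms choose a common openness $\tilde q>0$, and put $q=\iota(\tilde q,\tilde q)^{1/2}$. Choosing $\tilde x$ against $\tilde q$ is the same as choosing $x=\iota(\tilde x,\tilde q)/q$ against $q$ in the multiplicative model. The available values of $x$ form an interval $[0,\bar x]\subset[0,1/q]$. It contains $q$, and $q$ is interior if $\tilde q<1$.

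For existence, take $(p,q)$ from Section A.3. Since $q\to0$, for large $n$ we can solve $\iota(\tilde q,\tilde q)=q^2$. Because $q$ is optimal on all of $[0,1/q]$, the profile $(p,\tilde q)$ is an equilibrium.

Conversely, at a symmetric investment equilibrium revenue is positive, so $\tilde q>0$ and $V_i'(q)\ge0$. Then (3) gives $(n-1)q^2\le r/\delta$. For large $n$ this forces $\tilde q<1$, so $V_i'(q)=0$. The profile $(p,q)$ is thus stationary, and Section A.2 gives $\delta n\,\iota(\tilde q,\tilde q)=\delta nq^2\to1$. ∎
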